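# The Kobayashi–Hitchin correspondence of generalized holomorphic sheaves over generalized complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved the Kobayashi–Hitchin correspondence for generalized holomorphic vector bundles over compact generalized Kähler manifolds of symplectic type. We prove it over every compact generalized complex manifold, twisted or not, and for reflexive sheaves as well as vector bundles. No second generalized complex structure, closed pure spinor or Gauduchon condition is assumed. The equations of Goto and of Hitchin are special cases of ours. For an arbitrary generalized holomorphic vector bundle, we also show that the Harder–Narasimhan slopes give the optimal bounds for the mean curvature.

*MSC classes: 53D18, 53D17, 53C07.*

## 1. Introduction

The Kobayashi–Hitchin correspondence identifies the holomorphic vector bundles that carry Einstein–Hermitian metrics with the polystable ones. Over compact Kähler manifolds it is the work of Kobayashi, Lübke, Donaldson [D1] and Uhlenbeck–Yau [UY]; see [LT]. Li–Yau [LY] removed the Kähler condition, and Bando–Siu [BS] replaced vector bundles by reflexive sheaves. A recent extension in both directions is [Pan].

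Generalized holomorphic vector bundles [Gu] include flat bundles over symplectic manifolds, co-Higgs bundles and Poisson modules. Goto [Go] proved the correspondence for them over generalized Kähler manifolds of symplectic type, and noted extensions to twisted structures and other closed pure spinors. Hu, Moraru and Seyyedali [HMS] proved it for a different equation, proposed by Hitchin [H1], over bi-Hermitian manifolds whose metric is Gauduchon for both complex structures. Hu–Huang [HH] treated quiver bundles under the same hypothesis. All these results use a pair of global complex structures.

A generalized complex manifold need not admit any complex structure [CG]. The problem of finding a good notion of stability over an arbitrary generalized complex manifold was posed in [HMS, §1.1]. We solve it here in the compact case.

Let $\mathcal L$ be the Lie algebroid of a generalized complex manifold $(M,\mathcal J)$. The role of the base metric is played by a *polarization* $\mathfrak p$, which is a Hermitian metric on $\mathcal L$ together with a compatible divergence operator. Every Hermitian metric on $\mathcal L$ is part of a polarization. A polarization determines a mean curvature $K_h$ for each bundle metric $h$, and a degree for each sheaf. The Einstein–Hermitian equation is

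$$K_h=\lambda\,\mathrm{id},\qquad \lambda\in\mathbb R. \tag{1.1}$$

Our main theorem is proved in Subsection 9.5.

**Theorem 1.1** (Kobayashi–Hitchin correspondence). *Let $(M,\mathcal J)$ be a compact connected generalized complex manifold, possibly twisted by a closed $3$-form, and let $\mathfrak p$ be any polarization. A reflexive generalized holomorphic sheaf has an admissible Einstein–Hermitian metric if and only if it is $\mathfrak p$-polystable. The metric is unique up to automorphisms of the sheaf.*

*In particular, a generalized holomorphic vector bundle has a smooth Einstein–Hermitian metric if and only if it is $\mathfrak p$-polystable.*

The second theorem requires no stability assumption.

**Theorem 1.2.** *Let $E$ be a generalized holomorphic vector bundle over $(M,\mathcal J,\mathfrak p)$ with Harder–Narasimhan slopes $\kappa_1\ge\dots\ge\kappa_r$. For every convex function $\Phi:\mathbb R\to\mathbb R$,*

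$$\inf_h\int_M\operatorname{tr}\Phi(K_h)=\inf_h\,\max_M\operatorname{tr}\Phi(K_h)=\sum_{i=1}^r\Phi(\kappa_i).$$

*Here the integral is taken against the volume form of mass one determined by $\mathfrak p$. One sequence of metrics is minimizing for all $\Phi$. In particular, $E$ is semistable if and only if (1.1) can be solved up to an arbitrarily small uniform error.*

A generalized Kähler structure of symplectic type gives a polarization for which (1.1) is Goto's equation and $\mathfrak p$-stability is his $\psi$-stability. Thus Theorem 1.1 contains the main theorem of [Go]. Another polarization gives Hitchin's equation, so Theorem 1.1 also removes the Gauduchon hypothesis from [HMS]. To our knowledge, the statement for sheaves and Theorem 1.2 are new even for general generalized Kähler manifolds of symplectic type. As in [LY], the degree is not topological for a general polarization.

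The analysis builds on known ideas. The perturbed equation and the regularity of weak holomorphic subbundles come from [UY], and the way of starting the continuity method comes from [LT]. The limiting argument is modelled on Simpson's [Si]. Dirichlet problems and blow-up estimates were used by Donaldson [D2], and exhaustion was combined with the perturbed equation in [ZZZ]. On Gauduchon manifolds, Nie–Zhang [NZ] treated semistable bundles, and Li–Zhang–Zhang [LZZ] recovered the Harder–Narasimhan slopes from the perturbed equation. Convex functionals of the curvature go back to Atiyah–Bott [AtB].

Three further ingredients make these ideas work here:

- a mean curvature whose definition and variation use no integrability;
- a coherence theorem for weak subbundles, deduced from Bailey's local normal form;
- a barrier at the singularities of a sheaf, which makes a resolution of singularities unnecessary.

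Sections 2 and 3 introduce polarizations and the mean curvature. Sections 4 and 5 treat sheaves and stability. Section 6 proves the degree formula, and Section 7 deduces polystability from (1.1). Section 8 gives the variation formula, which Section 9 uses to construct solutions. Section 10 contains the proof of Theorem 1.2 and some applications.

## 2. Generalized complex structures and polarizations

### 2.1. Generalized complex structures and charts

Throughout, $M$ is compact and connected, of real dimension $2n$. The bundle $\mathbb T=T_M\oplus T_M^*$ carries the pairing $\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$, the projection $\rho$ to $T_M$, and the Courant bracket twisted by a closed real $3$-form.

A generalized complex structure is an orthogonal endomorphism $\mathcal J$ of $\mathbb T$ with $\mathcal J^2=-1$ whose $(-\sqrt{-1})$-eigenbundle $\mathcal L$ is involutive. Since $\mathbb T^{\mathbb C}=\mathcal L\oplus\overline{\mathcal L}$, we have

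$$\rho(\mathcal L)+\rho(\overline{\mathcal L})=T_M^{\mathbb C}. \tag{2.1}$$

An *$\mathcal L$-connection* on a complex vector bundle consists of operators $D_e$, depending $C^\infty$-linearly on $e\in\Gamma(\mathcal L)$, with $D_e(uy)=(\rho(e)u)y+uD_ey$ for functions $u$ and sections $y$. A *generalized holomorphic vector bundle* is a bundle with a flat $\mathcal L$-connection. Under $\overline{\mathcal L}\cong\mathcal L^*$, the connection $D$ is the operator $\bar\partial^E_{\mathcal J}$ of [Go].

**Theorem 2.1** (Abouzaid–Boyarchenko [AB], Bailey [Ba]). *Up to a diffeomorphism and a $b$-field transformation, every point has a neighbourhood of the form $B\times\Omega$. Here $B$ is a ball with a symplectic form $\omega$, and $\Omega$ is a complex ball with a holomorphic Poisson structure $\beta$.*

The twisting form is locally exact, so it does not affect this statement. We call $B\times\Omega$ a *chart*. In a chart, $\mathcal L=\mathcal L_\omega\oplus T^{0,1}_\Omega\oplus\operatorname{graph}\beta$, and the subalgebroid $\mathcal L'=\mathcal L_\omega\oplus T^{0,1}_\Omega$ is mapped isomorphically by $\rho$ onto $T_B^{\mathbb C}\oplus T_\Omega^{0,1}$. Changes of chart need not be holomorphic.

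### 2.2. Polarizations

A *divergence* is a complex linear map $\delta:\Gamma(\mathcal L)\to C^\infty(M,\mathbb C)$ with $\delta(ue)=u\delta(e)+\rho(e)u$; compare [GF]. An example is the divergence of $\rho(e)$ with respect to a volume form. We extend $\delta$ to $\mathbb T^{\mathbb C}$ by $\delta(\bar e)=\overline{\delta(e)}$.

Let $G$ be a Hermitian metric on $\mathcal L$ with local unitary frame $\{e_a\}$. Put $X_a=\rho(e_a)$ and $\delta_a=\delta(e_a)$. The operator

$$Pu=-\delta\Big(\sum_a(\bar X_au)e_a\Big)=-\sum_a(X_a+\delta_a)\bar X_au$$

does not depend on the frame.

**Definition 2.2.** The pair $\mathfrak p=(G,\delta)$ is a *polarization* if $P$ is a real operator.

**Lemma 2.3.** *Every $G$ is part of a polarization. For each polarization, $P$ is elliptic, and there is a unique smooth volume form of mass one such that $\int_MPu=0$ for all smooth $u$.*

*Proof.* For any $\delta$, the imaginary part of $P$ is a real vector field. Replacing $\delta$ by $\delta+G(\cdot,w)$, with $w\in\Gamma(\mathcal L)$, adds $\operatorname{Im}\rho(w)$ to it. The real bundle map $\operatorname{Im}\rho:\mathcal L\to T_M$ is onto by (2.1), so we can make the imaginary part zero.

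The symbol $\sum_a|\xi(X_a)|^2$ is positive for real $\xi\neq0$, again by (2.1). The rest is Gauduchon's argument [Ga]. By the strong maximum principle, $\ker P$ consists of the constants, and the image of $P$ contains no nonzero function of one sign. Since the index is zero, the image is the annihilator of a smooth density, unique up to scale. This density cannot change sign. It is nowhere zero by the strong maximum principle for the adjoint operator. ∎

We fix a polarization. All integrals are taken against this volume form.

Call a closed set $Z\subset M$ *thin* if its $t$-neighbourhood has volume $O(t^4)$. This holds if $Z$ is locally of the form $B\times Z_\Omega$, with $Z_\Omega$ analytic of complex codimension at least two.

**Lemma 2.4.** *Let $Z$ be thin, and let $w\in L^2(M)$ be real and smooth on $M\setminus Z$. Suppose that $Pw\le g$ on $M\setminus Z$, with $g\in L^1(M)$.*

1. *The function $Pw$ is integrable, and $\int_M Pw=0$.*
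2. *If $g$ is a constant $A\ge0$, then $w\le A+C\|w\|_{L^1}$, where $C$ depends only on $P$.*

*Proof.* Choose cut-off functions $0\le\chi_t\le1$ that vanish near $Z$, equal $1$ outside its $t$-neighbourhood, and satisfy $|\nabla^j\chi_t|\le Ct^{-j}$ for $j=1,2$. For smooth $\eta$, the functions $P^*(\chi_t\eta)-\chi_tP^*\eta$ are bounded in $L^2$, and the measure of their supports tends to zero. By the Cauchy–Schwarz inequality,

$$\int_M\chi_t\,\eta\,Pw\longrightarrow\int_Mw\,P^*\eta .$$

Take $\eta=1$, so that $P^*\eta=0$. Fatou's lemma applied to $\chi_t(g-Pw)$ gives $Pw\in L^1$. Dominated convergence then proves (1). It also shows that $Pw$ is the distributional derivative on all of $M$.

For (2), the heat semigroup $e^{-tP}$ preserves positivity and constants. Hence $\frac d{dt}e^{-tP}w\ge-A$, and $w\le e^{-P}w+A$. The kernel of $e^{-P}$ is bounded. ∎

## 3. Einstein–Hermitian generalized connections

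### 3.1. The mean curvature

Let $D$ be an $\mathcal L$-connection, not necessarily flat, on a Hermitian bundle $(E,h)$. The formula

$$\rho(\bar e)\,h(y,y')=h(D_{\bar e}y,y')+h(y,D_ey')$$

extends $D$ to $\mathbb T^{\mathbb C}$. This extension is the canonical generalized connection. Write $D_a=D_{e_a}$ and $D_{\bar a}=D_{\bar e_a}$.

For an endomorphism $A$ we have $(D_aA)^*=D_{\bar a}A^*$, and we put $|DA|^2=\sum_a|D_aA|^2$. If $A$ is Hermitian, (2.1) shows that $|DA|+|A|$ locally controls all first derivatives of $A$. We write $|A|_1$ for the sum of the absolute values of its eigenvalues.

**Definition 3.1.** The *mean curvature* of $h$ is

$$K_h=\sum_a\Big((D_{\bar a}+\bar\delta_a)D_a-(D_a+\delta_a)D_{\bar a}\Big). \tag{3.1}$$

The metric $h$ is *Einstein–Hermitian* if it satisfies (1.1).

The expression $\Theta(e\otimes e')=(D_e+\delta(e))D_{e'}$ satisfies $\Theta(ue\otimes e')=\Theta(e\otimes ue')$. Hence $\Theta$ is defined on sections of $\mathbb T^{\mathbb C}\otimes\mathbb T^{\mathbb C}$. We have

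$$K_h=\Theta(\Pi),\qquad \Pi=\sum_a(\bar e_a\otimes e_a-e_a\otimes\bar e_a),$$

so $K_h$ does not depend on the frame.

**Lemma 3.2.** *The operator $K_h$ is an $h$-Hermitian endomorphism. It acts as a derivation on tensor products, so $K_{\det h}=\operatorname{tr}K_h$. Moreover, $K_{e^uh}=K_h+(Pu)\,\mathrm{id}$ for real $u$.*

*Proof.* Applied to $y\otimes y'$, both halves of (3.1) produce the same cross term $\sum_a(D_ay\otimes D_{\bar a}y'+D_{\bar a}y\otimes D_ay')$. Thus $K_h$ is a derivation. On functions it equals $P-\bar P=0$, so it is $C^\infty$-linear.

The same cancellation in $(P-\bar P)h(y,y')=0$ gives $h(K_hy,y')=h(y,K_hy')$. Finally, multiplying $h$ by $e^u$ adds $\bar X_au$ to $D_{\bar a}$, which gives the last formula. ∎

### 3.2. The equations of Goto and Hitchin

**Example 3.3.** Let $(\mathcal J,\mathcal J_\psi)$ be generalized Kähler of symplectic type, with $\psi=e^{b-\sqrt{-1}\omega}$ and $\hat G=-\mathcal J\mathcal J_\psi$. Take $G(e,e')=\langle\hat Ge,\bar e'\rangle$, and let $\delta(e)$ be the divergence of $\rho(e)$ with respect to $\omega^n$. These data and Goto's equation are equivariant under $b$-fields, so we may assume $b=0$.

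The pairing identifies $\Pi$ with the endomorphism equal to $-\hat G$ on $\mathcal L$ and to $\hat G$ on $\overline{\mathcal L}$. This endomorphism is $-\sqrt{-1}\mathcal J_\psi$. In Darboux coordinates, therefore,

$$\Pi=2\sqrt{-1}\sum_j\big(\partial_{x_j}\otimes\partial_{y_j}-\partial_{y_j}\otimes\partial_{x_j}+dx_j\otimes dy_j-dy_j\otimes dx_j\big).$$

Write the canonical generalized connection as $D_{X+\xi}=\nabla_X+V(\xi)$. The coordinate fields have zero divergence, so

$$K_h=2\sqrt{-1}\sum_j\big([\nabla_{\partial_{x_j}},\nabla_{\partial_{y_j}}]+[V(dx_j),V(dy_j)]\big)=2\sqrt{-1}\,\Lambda_\omega\big(F_\nabla+\omega(V)\wedge\omega(V)\big).$$

This vanishes for the trivial connection, so $(G,\delta)$ is a polarization. The right side is a positive constant multiple of Goto's mean curvature [Go, §11.1]. The volume form is proportional to $\omega^n$, and $\int_M\operatorname{tr}K_h$ is a positive constant multiple of $c_1(E)\cdot[\omega]^{n-1}$.

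**Example 3.4.** On a Hermitian manifold, let $\{X_a\}$ be a unitary frame of $T^{0,1}$, and define $\delta_a$ by

$$\sum_a[\bar X_a,X_a]=\sum_a(\delta_a\bar X_a-\bar\delta_aX_a).$$

Then $P=-\sqrt{-1}\Lambda\partial\bar\partial$. Since $P$ determines the $\delta_a$, these functions define a global divergence on $T^{0,1}$. Formula (3.1) becomes $\sqrt{-1}\Lambda F$, where $F$ is the Chern curvature.

On any generalized Kähler manifold, $\mathcal L=\mathcal L^+\oplus\mathcal L^-$ with $\rho:\mathcal L^\pm\cong T^{0,1}_{I_\pm}$. Apply the construction to both summands, and multiply their frames by $\sqrt\alpha$ and $\sqrt{1-\alpha}$, where $0<\alpha<1$. We obtain a polarization with

$$K_h=\sqrt{-1}\big(\alpha\Lambda_+F_++(1-\alpha)\Lambda_-F_-\big).$$

This gives the equation of [HMS], and that of [H1] when $\alpha=\frac12$. If the metric is Gauduchon for both $I_\pm$, our volume form is the normalized Riemannian one. In general it need not be.

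## 4. Generalized holomorphic sheaves

### 4.1. Reflexive sheaves and admissible metrics

Because charts are not holomorphically compatible, we work with modules over the sheaf $C^\infty$ of smooth complex functions. For complex manifolds, this point of view is developed in [Pal].

**Definition 4.1.** A *reflexive generalized holomorphic sheaf* is a nonzero $C^\infty$-module $\mathcal F$ with a flat $\mathcal L$-connection $D$, such that $M$ is covered by charts in which

$$\mathcal F\cong C^\infty\otimes_{\mathcal O_\Omega}\mathcal F_\Omega,\qquad D_e(u\otimes y)=(\rho(e)u)\otimes y\quad\text{for }e\in\mathcal L'.$$

Here $\mathcal F_\Omega$ is a reflexive coherent analytic sheaf on $\Omega$, pulled back to $B\times\Omega$. We call such charts *adapted* to $\mathcal F$.

Reflexive Poisson modules over a holomorphic Poisson manifold are examples.

**Lemma 4.2.** *Every generalized holomorphic vector bundle is such a sheaf.*

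*Proof.* The restriction of $D$ to $\mathcal L'$ is a flat partial connection along $T_B^{\mathbb C}\oplus T^{0,1}_\Omega$. After shrinking $\Omega$, the Koszul–Malgrange theorem gives a holomorphic frame over $\{0\}\times\Omega$. Extend it by parallel transport along $B$. By flatness, its derivatives along the antiholomorphic coordinate fields are parallel along $B$. They vanish over $\{0\}\times\Omega$, hence everywhere. ∎

Let $r$ be the rank of $\mathcal F$, and let $Z$ be the set where the fibre has dimension greater than $r$. In an adapted chart, $Z=B\times Z_\Omega$ with $Z_\Omega$ analytic of codimension at least two. Thus $Z$ is thin, and $\mathcal F$ is a vector bundle $F$ over the connected set $M\setminus Z$.

Smooth germs are flat over real analytic germs [Ma, Ch. VI], and hence over $\mathcal O_\Omega$. So $C^\infty\otimes_{\mathcal O_\Omega}(\cdot)$ is exact and commutes with duals of coherent sheaves. We use three consequences.

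- Local generators of $\mathcal F_\Omega^*$ give an embedding $\mathcal F_\Omega\subset\mathcal O^N$, which is a subbundle off $Z_\Omega$, and an embedding $\mathcal F\subset(C^\infty)^N$. In particular, sections of $\mathcal F$ are determined by their restrictions to any dense open subset of $M\setminus Z$.
- The dual $\mathcal F^*=\mathcal Hom(\mathcal F,C^\infty)$ is locally finitely generated.
- The sheaf $\det\mathcal F=(\wedge^r\mathcal F)^{**}$ is a generalized holomorphic line bundle on all of $M$.

By a partition of unity, finitely many global sections $\phi_i$ generate every stalk of $\mathcal F^*$. We call $h_0=\sum_i|\phi_i|^2$ a *reference metric* on $F$. Any two reference metrics are uniformly equivalent. Locally they are equivalent to the metric induced by $\mathcal F_\Omega\subset\mathcal O^N$.

We write $h=h_0f$ for the metric $h_0(f\,\cdot,\cdot)$, and also $f=h_0^{-1}h$.

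**Definition 4.3.** A smooth metric $h=h_0e^s$ on $F$ is *admissible* if $|s|\in L^2(M)$.

This does not depend on $h_0$. If $\mathcal F$ is a vector bundle, admissible simply means smooth.

### 4.2. Weak generalized holomorphic subbundles

A *saturated subsheaf* of $\mathcal F$ is a $D$-invariant submodule $\mathcal S$ which, in every adapted chart, equals $C^\infty\otimes\mathcal S_\Omega$ for a coherent subsheaf $\mathcal S_\Omega$ with $\mathcal F_\Omega/\mathcal S_\Omega$ torsion-free. If nonzero, it is again a reflexive generalized holomorphic sheaf. It is a subbundle outside a thin set $Z_{\mathcal S}\supset Z$, which in each adapted chart is the product of $B$ with an analytic set of codimension at least two.

A *weak subbundle* is a section $\pi\in L^2_{1,\mathrm{loc}}(M\setminus Z,\operatorname{End}F)$ with

$$\pi=\pi^*=\pi^2,\qquad(1-\pi)D_e\pi=0\quad\text{for all }e\in\mathcal L,$$

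where the adjoint is taken with respect to $h_0$. We use the following local theorem.

**Theorem 4.4** (Uhlenbeck–Yau [UY, §7]; see also [Po]). *On a complex domain, let $\pi\in L^2_{1,\mathrm{loc}}$ take values in the orthogonal projections of $\mathbb C^N$ and satisfy $(1-\pi)\bar\partial\pi=0$. Then its image agrees almost everywhere with a meromorphic map to a Grassmannian.*

**Proposition 4.5.** *Every weak subbundle is almost everywhere the orthogonal projection onto a saturated subsheaf.*

*Proof.* Let $\mathcal S$ be the sheaf of sections $y$ of $\mathcal F$ with $\pi y=y$ almost everywhere. It is $D$-invariant, because $D_ey=(D_e\pi)y+\pi D_ey$ lies in the image of $\pi$.

Take any adapted chart and a local embedding $\mathcal F_\Omega\subset\mathcal O^N$. Let $\pi'$ be the standard orthogonal projection of $\mathbb C^N$ onto the image of $\pi$. It depends smoothly on the base point and on $\pi$, so it belongs to $L^2_{1,\mathrm{loc}}$ off $Z$. Applying the preceding computation to the columns of $\pi'$ gives

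$$(1-\pi')X\pi'=0\qquad\text{for }X\in T_B^{\mathbb C}\oplus T_\Omega^{0,1}.$$

If $X$ is a real coordinate field on $B$, taking adjoints gives $(X\pi')(1-\pi')=0$ as well. Differentiating $\pi'^2=\pi'$ now yields $X\pi'=2X\pi'$. Hence $\pi'$ is constant along $B$.

By Theorem 4.4, its image is a meromorphic map from $\Omega\setminus Z_\Omega$ to the Grassmannian of $p$-planes, for some $p$. The ratios of its Plücker coordinates extend meromorphically across $Z_\Omega$, by Levi's extension theorem in codimension two. Clearing denominators locally, we obtain a nonzero holomorphic section $\zeta$ of $\wedge^p\mathcal O^N$ that represents the image of $\pi$ almost everywhere. Put

$$\mathcal S_\Omega=\ker\big(\zeta\wedge\cdot:\mathcal F_\Omega\to\wedge^{p+1}\mathcal O^N\big).$$

This sheaf does not depend on the local choices. It is coherent of rank $p$, with torsion-free quotient. The sheaf $\mathcal S$ is the kernel of $\zeta\wedge\cdot$ on $\mathcal F$, and this kernel equals $C^\infty\otimes\mathcal S_\Omega$ by exactness. ∎

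**Lemma 4.6.** *An endomorphism $A$ of $F$ over $M\setminus Z_{\mathcal S}$ with $DA=0$ extends to an endomorphism of $(\mathcal F,D)$.*

*Proof.* In an adapted chart, $A$ is constant along $B$ and holomorphic along $\Omega$. It extends across codimension two because $\mathcal End\,\mathcal F_\Omega$ is reflexive. The local extensions agree on overlaps and commute with $D$, since they do so on a dense open set. ∎

## 5. Definition of $\mathfrak p$-stability and $\mathfrak p$-polystability

Choose a smooth metric $h_{\det}$ on $\det\mathcal F$, and put

$$\deg\mathcal F=\int_MK_{h_{\det}},\qquad\mu(\mathcal F)=\frac{\deg\mathcal F}{\operatorname{rk}\mathcal F}.$$

By Lemmas 2.3 and 3.2, the degree does not depend on $h_{\det}$.

**Definition 5.1.** The sheaf $\mathcal F$ is *$\mathfrak p$-stable* if $\mu(\mathcal S)<\mu(\mathcal F)$ for every saturated subsheaf with $0<\operatorname{rk}\mathcal S<r$. It is *$\mathfrak p$-semistable* if the weak inequality always holds. It is *$\mathfrak p$-polystable* if it is a direct sum of $\mathfrak p$-stable reflexive sheaves of equal slope.

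For a vector bundle $E$, let $\mathcal P$ be the least concave function on $[0,r]$ with $\mathcal P(\operatorname{rk}\mathcal S)\ge\deg\mathcal S$ for all saturated subsheaves, including $0$ and $E$. It is finite by Proposition 6.3 below. The *Harder–Narasimhan slopes* are $\kappa_i=\mathcal P(i)-\mathcal P(i-1)$. They all equal $\mu(E)$ exactly when $E$ is semistable.

## 6. The second fundamental forms

**Lemma 6.1.** *Let $S$ be a $D$-invariant subbundle of a Hermitian bundle with an arbitrary $\mathcal L$-connection, and let $\pi$ be the orthogonal projection onto $S$. Then*

$$K_{h|_S}=\pi K_h\pi-\sum_a(D_a\pi)(D_a\pi)^*.$$

*Proof.* The canonical generalized connection of $S$ is given by $D_a$ and $\pi D_{\bar a}$. For a section $y$ of $S$, formula (3.1) gives

$$K_{h|_S}y-\pi K_hy=\sum_a\pi D_a\big((1-\pi)D_{\bar a}y\big).$$

Now $(1-\pi)D_{\bar a}y=(D_a\pi)^*y$, and $\pi D_ay'=-(D_a\pi)y'$ for sections $y'$ of $S^\perp$. ∎

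Fix a reference metric $h_0$, and write $K_0=K_{h_0}$. Let $\mathcal S$ be a saturated subsheaf of rank $p$. A local holomorphic generator of $\det\mathcal S_\Omega$ maps to a nonzero holomorphic section $\zeta$ of $\wedge^p\mathcal O^N$. Hence, for a smooth metric $h_{\det}$ on $\det\mathcal S$, we have locally

$$\log\frac{\det(h_0|_{\mathcal S})}{h_{\det}}=\log|\zeta|^2+O(1). \tag{6.1}$$

This function is bounded above and belongs to $L^2$.

The next proposition supplies the barrier.

**Proposition 6.2.** *There is a function $v\ge0$ in $L^2(M)$, smooth on $M\setminus Z$, such that*

$$|K_0|_1\le Pv+C. \tag{6.2}$$

*In particular, $|K_0|_1$ is integrable.*

*Proof.* Write $h_0=\sum_{i=1}^N|\phi_i|^2$. Since the $\phi_i$ generate $\mathcal F^*$, a partition of unity gives $D\phi_i=\sum_jA_{ij}\phi_j$, with $A_{ij}\in\Gamma(\mathcal L^*)$ smooth on all of $M$. Define a smooth $\mathcal L$-connection on $M\times\mathbb C^N$ by

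$$(\tilde D_ey)_i=\rho(e)y_i-\sum_jA_{ij}(e)y_j.$$

It need not be flat. Over $M\setminus Z$, the map $(\phi_i)$ embeds $(F,D,h_0)$ isometrically as a $\tilde D$-invariant subbundle.

By Lemma 6.1, $K_0$ is a bounded endomorphism minus a nonnegative one. Therefore $|K_0|_1\le C-\operatorname{tr}K_0$.

Write $\det h_0=e^{-v}h_{\det}$, with $h_{\det}$ a smooth metric on $\det\mathcal F$. By (6.1), $v\in L^2$, and $v\ge0$ after rescaling $h_{\det}$. Lemma 3.2 gives $\operatorname{tr}K_0=K_{h_{\det}}-Pv$, which proves (6.2). Finally, $P(-v)\le C$, so $Pv$ is integrable by Lemma 2.4. ∎

**Proposition 6.3.** *Let $h$ be admissible with $|K_h|_1\in L^1$. Let $\pi$ be the $h$-orthogonal projection onto a saturated subsheaf $\mathcal S$. Then $|D\pi|\in L^2$, and*

$$\deg\mathcal S=\int_M\big(\operatorname{tr}(K_h\pi)-|D\pi|^2\big). \tag{6.3}$$

*Proof.* Write $\det(h|_{\mathcal S})=e^wh_{\det}$ on $M\setminus Z_{\mathcal S}$. By (6.1) and admissibility, $w\in L^2$. Lemmas 3.2 and 6.1 give

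$$Pw=\operatorname{tr}(K_h\pi)-|D\pi|^2-K_{h_{\det}}.$$

The right side is bounded above by an integrable function. Apply Lemma 2.4(1). ∎

**Remark 6.4.** For a vector bundle, the projection onto a saturated subsheaf lies in $L^2_1(M)$. This follows from Proposition 6.3 and the cut-offs $\chi_t$, whose gradients tend to zero in $L^2$. Together with Proposition 4.5, this shows that saturated subsheaves are exactly the weak generalized holomorphic subbundles of [Go]. By (6.3), $\mathfrak p$-stability in Example 3.3 is $\psi$-stability.

## 7. From Einstein–Hermitian metrics to $\mathfrak p$-stability

**Proposition 7.1.** *If $\mathcal F$ has an admissible metric with $K_h=\lambda\,\mathrm{id}$, then $\lambda=\mu(\mathcal F)$ and $\mathcal F$ is $\mathfrak p$-polystable.*

*Proof.* For every nonzero saturated subsheaf, (6.3) gives

$$\mu(\mathcal S)=\lambda-\frac{\|D\pi\|_{L^2}^2}{\operatorname{rk}\mathcal S}.$$

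Thus $\mu(\mathcal F)=\lambda$ and $\mu(\mathcal S)\le\lambda$. If equality holds, then $D\pi=0$, and $\pi$ extends to an idempotent endomorphism of $\mathcal F$ by Lemma 4.6. So $\mathcal S$ is an orthogonal direct summand. Its complement is saturated and, if nonzero, has slope $\lambda$ by the same formula.

Choose $\mathcal S_1$ of least positive rank among the saturated subsheaves of slope $\lambda$. It is stable, because its saturated subsheaves are saturated in $\mathcal F$. Choose $\mathcal S_2$ in the same way inside $\mathcal S_1^\perp$, and continue. After finitely many steps, $\mathcal F=\bigoplus_j\mathcal S_j$. ∎

## 8. Variation formula of mean curvature

In this section $h_0$ may be any metric. Let $h=h_0f$ with $f=e^s$, and let $D_{\bar a}$ refer to $h_0$. The corresponding operator for $h$ is $D_{\bar a}+A_a$, where $A_a=f^{-1}D_{\bar a}f$. Hence (3.1) gives

$$K_h-K_{h_0}=-\sum_a(D_a+\delta_a)(f^{-1}D_{\bar a}f). \tag{8.1}$$

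Equivalently,

$$\sum_a(D_a+\delta_a)D_{\bar a}f=\sum_a(D_af)f^{-1}(D_af)^*-f(K_h-K_{h_0}). \tag{8.2}$$

At a given point, diagonalize $s$ in an $h_0$-unitary basis, with eigenvalues $\xi_i$. For a smooth function $\varphi$, put

$$\varphi[x,y]=\frac{\varphi(x)-\varphi(y)}{x-y},\qquad\gamma(x)=\frac{e^x-1}{x},$$

both extended by continuity. The function $\gamma$ is positive and increasing. The usual formula for the derivative of a matrix function reads

$$(D_a\varphi(s))_{ij}=\varphi[\xi_i,\xi_j]\,(D_as)_{ij}, \tag{8.3}$$

and likewise for $D_{\bar a}$.

**Proposition 8.1.** *Let $\Phi$ be smooth and convex, with $\varphi=\Phi'$. Then*

$$P\operatorname{tr}\Phi(s)+Q_\varphi=\operatorname{tr}\big((K_h-K_{h_0})\varphi(s)\big), \tag{8.4}$$

*where*

$$Q_\varphi=\sum_{a,i,j}\varphi[\xi_i,\xi_j]\,\gamma(\xi_i-\xi_j)\,|(D_as)_{ij}|^2\ge0.$$

*Proof.* By (8.3), $(A_a)_{ji}=\gamma(\xi_i-\xi_j)\overline{(D_as)_{ij}}$. Consequently

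$$\operatorname{tr}(A_a\varphi(s))=\bar X_a\operatorname{tr}\Phi(s),\qquad\sum_a\operatorname{tr}(A_aD_a\varphi(s))=Q_\varphi.$$

Multiply (8.1) by $\varphi(s)$, take the trace, and use the Leibniz rule. ∎

**Corollary 8.2.** *Two admissible Einstein–Hermitian metrics differ by an automorphism of $\mathcal F$.*

*Proof.* Write the metrics as $h$ and $he^s$. Then $|s|\in L^2$, and the Einstein constants agree by Proposition 7.1. Take $\Phi(x)=\sqrt{1+x^2}$ in (8.4), so that $P\operatorname{tr}\Phi(s)=-Q_\varphi$. Lemma 2.4 gives $Q_\varphi=0$, and hence $Ds=0$. By Lemma 4.6, $e^{s/2}$ and its inverse extend to $\mathcal F$. ∎

## 9. Construction of Einstein–Hermitian metrics on stable generalized holomorphic sheaves

### 9.1. The continuity method

Let $\mathcal F$ be any reflexive generalized holomorphic sheaf, with reference metric $h_0$ and slope $\lambda$. For $0<\varepsilon\le1$ we shall solve

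$$K_h-\lambda+\varepsilon s=0,\qquad h=h_0e^s, \tag{9.1}$$

on $M\setminus Z$.

We first work on a compact domain $W\subset M\setminus Z$ with smooth boundary. If $Z$ is empty, we take $W=M$ and ignore all boundary conditions. For $t\in[0,1]$, put $g_t=h_0\exp\big((1-t)(K_0-\lambda)/\varepsilon\big)$ and consider

$$K_h-\lambda+\varepsilon\log(g_t^{-1}h)=0\ \text{ on }W,\qquad h=h_0\ \text{ on }\partial W. \tag{9.2}$$

At $t=1$ this is (9.1). Let $I$ be the set of $t$ for which (9.2) has a smooth solution. There are four steps.

- **Step 0.** $I$ contains $0$.
- **Step 1.** $I$ is open.
- **Step 2.** $I$ is closed, and (9.1) has an admissible solution on $M\setminus Z$.
- **Step 3.** If these solutions diverge as $\varepsilon\to0$, then $\mathcal F$ is not stable.

### 9.2. Step 0 and Step 1

The metric $h_0$ solves (9.2) at $t=0$. This is Step 0.

Let $h$ be a solution at some $t$, and put $\sigma=\log(g_t^{-1}h)$, with eigenvalues $\sigma_i$. For $h$-Hermitian $\eta$ of class $C^{2,\alpha}$ vanishing on $\partial W$, consider

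$$e^{\eta/2}\big(K_{he^\eta}-\lambda+\varepsilon\log(g_t^{-1}he^\eta)\big)e^{-\eta/2}.$$

This expression is $h$-Hermitian. By (8.1), its derivative at $\eta=0$ is

$$\mathcal T\eta=-\sum_a(D_a+\delta_a)D_{\bar a}\eta+\varepsilon\,\frac{\operatorname{ad}\sigma}{1-e^{-\operatorname{ad}\sigma}}\,\eta,$$

where $D_{\bar a}$ now refers to $h$. Diagonalizing $\sigma$, we find

$$\operatorname{tr}(\eta\,\mathcal T\eta)=\tfrac12P|\eta|^2+|D\eta|^2+\varepsilon\sum_{i,j}\frac{|\eta_{ij}|^2}{\gamma(\sigma_j-\sigma_i)}.$$

The right side is positive at a positive interior maximum of $|\eta|^2$. Hence $\mathcal T$ is injective. It is elliptic with scalar principal symbol, so its Dirichlet problem has index zero, and it is invertible. The implicit function theorem and elliptic regularity give Step 1.

### 9.3. Step 2

**Lemma 9.1.** *Let $h=h_0e^s$ be smooth on $W$, with $|s|+|K_h|_1\le A$. On each compact subset of the interior of $W$, the gradient of $f=e^s$ is bounded by a constant depending only on $A$ and the fixed data. If $s=0$ on $\partial W$, such a bound holds on all of $W$.*

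*Proof.* In an $h_0$-unitary local frame, (8.2) reads

$$\sum_aX_a\bar X_af=\sum_a(X_af)f^{-1}(X_af)^*+O(1+|\nabla f|).$$

Let $d$ be the distance to $\partial W$, with $d=1$ if the boundary is empty. We claim that $d\,|\nabla f|\le C$.

Otherwise there are $f_k$ for which the maximum of $d\,|\nabla f_k|$, attained at $x_k$, tends to infinity. Dilate local coordinates about $x_k$ by the factor $|\nabla f_k(x_k)|$. The dilated functions have uniformly bounded gradients on balls that exhaust $\mathbb R^{2n}$. By the interior $L^q_2$ estimates, a subsequence converges in $C^1_{\mathrm{loc}}$ to a nonconstant positive Hermitian matrix function $f$.

Both $f$ and $f^{-1}$ are bounded. In the limit the $X_a$ are constant, and with $\Delta=\sum_aX_a\bar X_a$ we have

$$\Delta f=\sum_a(X_af)f^{-1}(X_af)^*\ge0,\qquad\Delta f^{-1}=\sum_af^{-1}(X_af)^*f^{-1}(X_af)f^{-1}\ge0.$$

After a linear change of coordinates, $\Delta$ is the Euclidean Laplacian.

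The means of a bounded subharmonic function over balls $B_R(0)$ converge to its supremum as $R\to\infty$. Indeed, moving the centre changes the mean by $O(1/R)$. Apply this to $\langle fy,y\rangle$ for each constant vector $y$. The means of $f$ converge to a constant matrix $f_\infty$ with $f\le f_\infty$.

It follows that the means of $|f_\infty-f|_1$ tend to zero, so the means of $f^{-1}$ converge to $f_\infty^{-1}$. The same argument for $f^{-1}$ gives $f^{-1}\le f_\infty^{-1}$. Hence $f\equiv f_\infty$. This contradiction proves the claim.

Now suppose that $\partial W\neq\emptyset$ and that $s=0$ there. Formula (8.4) with $\Phi(x)=\sqrt{c^2+x^2}$ gives $P\operatorname{tr}\Phi(s)\le C$, uniformly in $c>0$. Compare with the solution of $Pw_0=C$, $w_0|_{\partial W}=0$, and let $c\to0$. We obtain $|s|_1\le w_0\le C'd$.

If $m_k=\max|\nabla f_k|\to\infty$, the claim shows that the maximum points lie within $C/m_k$ of the boundary. Dilate about them by $m_k$. The boundary $L^q_2$ estimates give a nonconstant $C^1_{\mathrm{loc}}$ limit on a closed half-space. But $|s|_1\le C'd$ forces this limit to be the identity, which is a contradiction. ∎

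**Proposition 9.2.** *Equation (9.1) has an admissible solution $h_\varepsilon=h_0e^{s_\varepsilon}$. Put $l_\varepsilon=\int_M|s_\varepsilon|_1$. With $C$ independent of $\varepsilon$,*

$$|s_\varepsilon|_1\le v+\frac C\varepsilon,\qquad|s_\varepsilon|_1\le v+C(1+l_\varepsilon),\qquad\int_M\operatorname{tr}s_\varepsilon=0. \tag{9.3}$$

*Proof.* For a solution of (9.2), apply (8.4) with background $g_t$ and $\Phi(x)=x^2/2$. With $\sigma=\log(g_t^{-1}h)$, we get

$$\tfrac12P|\sigma|^2+\varepsilon|\sigma|^2\le|K_{g_t}-\lambda|\,|\sigma|.$$

The maximum principle bounds $\sigma$ on $W$, uniformly in $t$. Hence $s$ and $K_h$ are bounded, and Lemma 9.1 bounds the gradient. The $L^q_2$ and Schauder estimates for (8.2) then bound all derivatives. So $I$ is closed, and (9.1) has a solution on $W$ with $s|_{\partial W}=0$.

For this solution, take $\Phi(x)=\sqrt{1+x^2}$ and $w=\operatorname{tr}\Phi(s)$. We have $|\varphi|\le1$ and $x\varphi(x)\ge\Phi(x)-1$. By (8.4) and (6.2),

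$$Pw+\varepsilon w\le Pv+C, \tag{9.4}$$

with $C$ independent of $W$ and $\varepsilon$. Since $v\ge0$, this gives $(P+\varepsilon)(w-v)\le C$. Also $w-v\le r$ on $\partial W$. The maximum principle yields $w\le v+C/\varepsilon$, after enlarging $C$.

Let $W$ exhaust $M\setminus Z$. The interior estimates give a subsequence converging smoothly on compact sets. The limit solves (9.1) and satisfies the first inequality of (9.3), so it is admissible.

The limit also satisfies (9.4), and hence $P(w-v)\le C$. Lemma 2.4(2) gives the second inequality. The last identity is (6.3) with $\mathcal S=\mathcal F$. ∎

### 9.4. Step 3

**Proposition 9.3.** *Suppose that $\varepsilon_k\to0$ and $l_k=l_{\varepsilon_k}\to\infty$. Put $u_k=s_{\varepsilon_k}/l_k$. After passing to a subsequence, the following hold.*

1. *The numbers $\varepsilon_kl_k$ converge to some $\tau\ge0$, and $u_k\to u$ almost everywhere and in $L^1$.*
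2. *The limit $u$ is trace-free, and its eigenvalues are constant. Its distinct eigenvalues are $\nu_1<\dots<\nu_m$, with $m\ge2$.*
3. *For $j<m$, the projection $\pi_j$ onto the eigenspaces of $\nu_1,\dots,\nu_j$ defines a saturated subsheaf $\mathcal S_j$, and*

$$\deg\mathcal S_j\ge\operatorname{tr}\big((\lambda-\tau u)\pi_j\big)\ge\lambda\operatorname{rk}\mathcal S_j. \tag{9.5}$$

*Proof.* By (9.3), the sequence $\varepsilon_kl_k$ is bounded, and $|u_k|_1\le v+C$. We may assume that $\varepsilon_kl_k\to\tau$.

*The basic estimates.* Let $\theta:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\theta'\le c$ for some $c>0$. Put $\theta_k=\theta(u_k)$. Apply (8.4) with $\varphi(x)=\theta(x/l_k)$, and write $Q_k=Q_\varphi$. The primitive $\Phi$ has linear growth, so $\operatorname{tr}\Phi(s_{\varepsilon_k})\in L^2$. The right side of (8.4) is integrable. Lemma 2.4(1) therefore gives

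$$\int_MQ_k=\int_M\operatorname{tr}\big((\lambda-K_0-\varepsilon_kl_ku_k)\theta_k\big)\le C. \tag{9.6}$$

Put $R_k=l_k/c$. The divided differences of $\varphi$ satisfy

$$0\le\varphi[\xi_i,\xi_j]\le\frac1{\max(R_k,|\xi_i-\xi_j|)}.$$

By (8.3),

$$Q_k\ge\sum_{a,i,j}\gamma(\xi_i-\xi_j)\max(R_k,|\xi_i-\xi_j|)\,|(D_a\theta_k)_{ij}|^2.$$

The function $\gamma(x)\max(R,|x|)$ is at least $R$ for $x\ge0$. For $-R\le x<0$ it is at least $R\gamma(-R)=1-e^{-R}$, and for $x<-R$ it equals $1-e^x\ge1-e^{-R}$. Hence

$$(1-e^{-R_k})\,|D\theta_k|^2\le Q_k, \tag{9.7}$$

$$\sum_a\sum_{\xi_i\ge\xi_j}|(D_a\theta_k)_{ij}|^2\le\frac{Q_k}{R_k}. \tag{9.8}$$

In particular, $\theta_k$ is bounded in $L^2_{1,\mathrm{loc}}(M\setminus Z)$.

*Proof of (1).* Fix one strictly increasing $\theta$. By Rellich's theorem, a subsequence of $\theta(u_k)$ converges almost everywhere. Since $|u_k|_1\le v+C$, the sequence $u_k$ converges almost everywhere and in $L^1$. Its limit satisfies $\int_M|u|_1=1$ and $\int_M\operatorname{tr}u=0$. For every $\theta$ as above, $\theta_k$ now converges to $\theta(u)$ weakly in $L^2_{1,\mathrm{loc}}$.

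*Proof of (2).* The diagonal terms of (9.8) show that $X_a\operatorname{tr}\theta_k\to0$ in $L^2$. The function $\operatorname{tr}\theta_k$ is real, so (2.1) implies that $\operatorname{tr}\theta(u)$ is constant on $M\setminus Z$.

Apply this to the first $r$ powers of a strictly increasing $\theta$. It follows that the eigenvalues of $u$ are constant. Their sum is zero and they are not all zero, so $m\ge2$.

*Proof of (3).* Choose $\theta$ with $\theta(u)=1-\pi_j$. Then $\pi_j\in L^2_{1,\mathrm{loc}}$. Fix $\nu$ with $\nu_j<\nu<\nu_{j+1}$. Choose continuous functions $\chi_\pm:\mathbb R\to[0,1]$, supported in $(\nu,\infty)$ and $(-\infty,\nu)$ respectively, with $\chi_+(u)=1-\pi_j$ and $\chi_-(u)=\pi_j$.

By (9.8), the endomorphisms $\chi_+(u_k)(D_a\theta_k)\chi_-(u_k)$ tend to zero in $L^2$. Locally, they also converge weakly to $-(1-\pi_j)(D_a\pi_j)\pi_j$. Therefore

$$(1-\pi_j)D_a\pi_j=(1-\pi_j)(D_a\pi_j)\pi_j=0.$$

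By Proposition 4.5, $\pi_j$ defines a saturated subsheaf $\mathcal S_j$.

Pass to the limit in (9.6), using dominated convergence on the right, and (9.7) with weak lower semicontinuity on the left. Since $\int_M\operatorname{tr}(\lambda-K_0-\tau u)=0$, we obtain

$$\int_M|D\pi_j|^2\le\int_M\operatorname{tr}\big((\lambda-K_0-\tau u)(1-\pi_j)\big)=\int_M\operatorname{tr}\big((K_0-\lambda+\tau u)\pi_j\big).$$

Formula (6.3) for $h_0$ gives the first inequality in (9.5). The second holds because $\operatorname{tr}(u\pi_j)<0$. ∎

### 9.5. Proof of the main theorem

Suppose that $\mathcal F$ is stable. By Proposition 9.3, $l_\varepsilon$ remains bounded as $\varepsilon\to0$. Then (9.3) gives $|s_\varepsilon|_1\le v+C$. By Lemma 9.1 and elliptic regularity, a subsequence of $h_\varepsilon$ converges smoothly on compact subsets of $M\setminus Z$. The limit is admissible and satisfies $K_h=\lambda\,\mathrm{id}$.

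If $\mathcal F$ is polystable, take the direct sum of such metrics on its stable summands. It is admissible, because a direct sum of reference metrics is a reference metric.

The converse is Proposition 7.1, and uniqueness is Corollary 8.2. The statement for vector bundles follows from Lemma 4.2, since $Z$ is then empty. This proves Theorem 1.1. ∎

## 10. Harder–Narasimhan slopes and applications

### 10.1. Proof of Theorem 1.2

For a smooth metric $h$, let $\kappa_i(h)$ be the integral of the $i$-th largest eigenvalue of $K_h$. Let $\mathcal P_h$ be the concave polygon that starts at the origin and has successive slopes $\kappa_i(h)$.

For an orthogonal projection $\pi$ of rank $p$, the number $\operatorname{tr}(K_h\pi)$ is at most the sum of the $p$ largest eigenvalues. So (6.3) gives $\mathcal P\le\mathcal P_h$, with equality at both endpoints. The inequalities of Jensen and Karamata yield

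$$\max_M\operatorname{tr}\Phi(K_h)\ge\int_M\operatorname{tr}\Phi(K_h)\ge\sum_i\Phi(\kappa_i(h))\ge\sum_i\Phi(\kappa_i).$$

For the reverse inequality, take $h_k=h_{\varepsilon_k}$ with $\varepsilon_k\to0$. Here $v$ is bounded, so $K_{h_k}=\lambda-\varepsilon_ks_{\varepsilon_k}$ is uniformly bounded by (9.3). Pass to a subsequence. Either $l_{\varepsilon_k}$ is bounded and $K_{h_k}\to\lambda$, or Proposition 9.3 applies and $K_{h_k}\to\lambda-\tau u$ almost everywhere.

In both cases the limit has constant eigenvalues. Let $\mathcal P'$ be their concave polygon. Then $\mathcal P\le\lim\mathcal P_{h_k}=\mathcal P'$. By (9.5), every vertex of $\mathcal P'$ lies on or below $\mathcal P$. Hence $\mathcal P'=\mathcal P$, and the limiting eigenvalues are the $\kappa_i$.

Let $\Phi$ be smooth and convex, and put

$$w_k=\operatorname{tr}\Phi(K_{h_k})-\sum_i\Phi(\kappa_i).$$

Then $w_k\to0$ in $L^1$. The convex function $x\mapsto\Phi(\lambda-\varepsilon_kx)$ has derivative $O(\varepsilon_k)$ on the spectrum of $s_{\varepsilon_k}$. So (8.4) gives $Pw_k\le C\varepsilon_k$. By Lemma 2.4(2),

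$$\max_Mw_k\le C\big(\varepsilon_k+\|w_k\|_{L^1}\big)\longrightarrow0.$$

Every convex function is a uniform limit of smooth convex functions on compact intervals. This proves the equalities for all $\Phi$, with the same sequence $h_k$. The statement on semistability is the case $\Phi(x)=|x-\mu(E)|$. ∎

### 10.2. Applications

**Corollary 10.1.** *Over any compact polarized generalized complex manifold, the following hold.*

1. *A generalized holomorphic vector bundle has a metric of positive definite mean curvature if and only if $\kappa_r>0$.*
2. *A tensor product of polystable generalized holomorphic vector bundles is polystable. The same holds for semistability.*

*Proof.* For (1), apply Theorem 1.2 to $\Phi(x)=\max(c-x,0)$ with $c>0$. For (2), Lemma 3.2 shows that a tensor product of exact, or approximate, solutions of (1.1) is again such a solution. Apply Theorems 1.1 and 1.2. ∎

**Example 10.2.** Cavalcanti and Gualtieri [CG] constructed a generalized complex structure on $3\mathbb{CP}^2\#19\overline{\mathbb{CP}}{}^2$. This manifold has no complex structure, and therefore no generalized Kähler structure. Theorems 1.1 and 1.2 apply to it. For generalized holomorphic bundles of rank two on manifolds of this kind, see [H2].

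**Example 10.3.** Suppose that $\mathcal J$ has type zero on a nonempty connected open set $U$. Over $U$, a generalized holomorphic bundle $E$ is a flat bundle, and a saturated subsheaf is a flat subbundle. If the monodromy over $U$ is irreducible, then $E$ is stable. It therefore has an Einstein–Hermitian metric for every polarization.

**Remark 10.4.** The proofs use integrability only through the charts of Subsection 2.1 and the flatness of $D$ along $\mathcal L'$. They apply unchanged to any complex vector bundle $\mathcal L$ with a map $\rho$ to $T_M^{\mathbb C}$ that has such local subbundles $\mathcal L'$. On a compact bi-Hermitian manifold, take $\mathcal L=T^{0,1}_{I_+}\oplus T^{0,1}_{I_-}$ and $\mathcal L'=T^{0,1}_{I_+}$, with the polarization of Example 3.4. This removes the Gauduchon hypothesis for all the $I_\pm$-holomorphic bundles of [HMS], whether or not their two holomorphic structures commute.
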